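\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{step}{Step}

\title{The Dynkin--Lamperti problem\\ for random walks on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be the step of an arbitrary random walk on the line, and $U(r)$ the
expected time until the range of the walk exceeds $r$. For $X \geq 0$ this is
the renewal function, and Kevei recently showed that a positive limit of
$\p(X>r)U(r)$ forces regular variation. We treat steps of both signs.
The distribution function of the step that carries the range past $r$,
evaluated at $-r$, $0$ and $r$, converges if and only if the walk is attracted
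without centring to a strictly stable law or has balanced slowly varying
tails. For symmetric $X$ the condition is just that $\p(|X|>r)U(r)$ converges.
\end{abstract}

\section{Introduction and the result}

Consider a random walk $S_n = X_1 + \ldots + X_n$, $S_0=0$, whose steps are
independent copies of a real random variable $X$ with $\p(X=0)<1$. For
$r \geq 0$ write
\[
G_+(r) = \p(X>r), \qquad G_-(r) = \p(X<-r), \qquad G = G_+ + G_-.
\]
Let $R_n = \max_{k \leq n} S_k - \min_{k \leq n} S_k$ be the range,
$\tau_r = \min\{ n : R_n > r\}$, and $L_r = X_{\tau_r}$ the step that carries
the range past $r$. Put
\[
U(r) = \E \tau_r = \sum_{n=0}^\infty \p(R_n \leq r), \qquad p(r) = \p(L_r>0).
\]
Any step longer than $r$ makes the range exceed $r$. Hence
\begin{equation} \label{eq:L}
\p(L_r \in B) = U(r) \p(X \in B) \quad \text{for Borel sets }
B \subset \{ |x|>r \}.
\end{equation}

If $X \geq 0$, then $U$ is the renewal function and $L_r$ is the total lifetime
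at $r$. By the Dynkin--Lamperti theorem \cite[Theorem 8.6.3]{BGT}, the spent and
residual lifetimes, divided by $r$, have nondegenerate limit laws exactly when
$G$ varies regularly with index in $(-1,0)$. The Dynkin--Lamperti problem
\cite[Section 8.6.3]{BGT} asks whether regular variation already follows when
the single probability $\p(L_r>r) = U(r)G(r)$ has a positive limit.
Kevei \cite{Kevei} proved that it does.

That result concerns the one-sided stable laws of index below $1$. We prove a
criterion of the same kind for all strictly stable laws, valid for every random
walk. A nonzero constant is counted as strictly stable of index $1$, the
constant $0$ is not, and $1/\Gamma(0) = 0$.

\begin{theorem}
The three limits
\begin{equation} \label{eq:limits}
c_+ = \lim_{r \to \infty} U(r) G_+(r), \quad
c_- = \lim_{r \to \infty} U(r) G_-(r), \quad
\rho = \lim_{r \to \infty} p(r)
\end{equation}
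exist if and only if one of the following holds.
\begin{itemize}
\item[(A)] For some $a_n \to \infty$, $S_n/a_n$ converges in distribution to a
strictly stable random variable $Y_1$ of index $\alpha \in (0,2]$.
\item[(B)] $G$ is slowly varying and $G_+/G$ converges. Here we put $\alpha=0$.
\end{itemize}
We have $\rho = \p(Y_1>0)$ under (A) and $\rho = \lim G_+/G$ under (B). In both
cases, with $\hat\rho = 1-\rho$,
\begin{equation} \label{eq:constants}
c_+ = \frac{\rho \, \Gamma(1+\alpha \hat\rho)}{\Gamma(1+\alpha)\Gamma(1-\alpha\rho)},
\qquad
c_- = \frac{\hat\rho \, \Gamma(1+\alpha \rho)}{\Gamma(1+\alpha)\Gamma(1-\alpha\hat\rho)}.
\end{equation}
\end{theorem}

Thus three values of the distribution function of $L_r/r$ decide whether the
whole path has a scaling limit, and they identify the limit. For $X \geq 0$ the
last two limits in \eqref{eq:limits} are trivial,
$c_+ = \sin(\pi\alpha)/(\pi\alpha)$, and we recover Kevei's theorem with a
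different proof. For symmetric walks, too, only one condition remains.

\begin{corollary}
Let $X$ be symmetric. Then $U(r)\p(|X|>r)$ converges if and only if $X$ is in the
domain of attraction of a stable law of index $\alpha \in (0,2]$, or $G$ is slowly
varying ($\alpha=0$). The limit equals
\[
\frac{\Gamma(1+\alpha/2)}{\Gamma(1+\alpha)\Gamma(1-\alpha/2)}.
\]
\end{corollary}

The new part of the Theorem is the converse for $0<c_++c_-<1$. The direct part
follows from known exit formulas for stable processes
\cite{Rogozin, PS}. The case $c_+=c_-=0$ is essentially known from work on the
stability of the two-sided overshoot, see Griffin and Maller \cite{GM}.
We do not know whether the existence of the third limit in \eqref{eq:limits}
follows from that of the first two.

The proof in \cite{Kevei} rests on a comparison principle for the renewal
equation. With steps of both signs that equation is lost, and longer steps can
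increase $U$ by cancelling a drift. We use instead two exact identities
(Step \ref{step:identities}). They express $r\nu(r)$ and $\int_0^r \nu$, where
$\nu = p(1-p)/U$, as averages of $yG_\pm(y)$ and of $\int_0^y G_\pm$ with
respect to \emph{the same} probability measure. Under \eqref{eq:limits}, a
Karamata ratio such as $rG(r)/\int_0^r G$ is then asymptotically an average of
its own values, and a maximum principle applies.

Several ideas come from earlier work. Examining extremal sequences is standard
for Mercerian theorems, see Drasin and Shea \cite{DS} and \cite{Kevei}. The last
assertion of Step \ref{step:basic} is the classical two-sided CUSUM formula
\cite{SiegmundBook}. Step \ref{step:identities} uses the walk reflected at two
barriers, its duality with the exit problem \cite{Siegmund}, and its loss rate,
for which see Asmussen and Pihlsg{\aa}rd \cite{AP}. The loss rate is a stationary
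form of truncated variation \cite{Milos}, which is known to be convex in the
truncation level \cite{Loch} and to have a derivative that counts oscillations
\cite{Picard}.

\section{Proof}

Constants $C$ may depend on the law of $X$ and may change from line to line.
We write $\asymp$ for a ratio bounded away from $0$ and $\infty$, $\Rightarrow$ for
convergence in distribution, and $[x]_s^t = (x \vee s) \wedge t$. Put
\[
m_\pm(r) = \int_0^r G_\pm(y) \dd y, \qquad m = m_+ + m_-, \qquad b = m_+ - m_-,
\]
\[
v(r) = \int_0^r 2yG(y) \dd y, \qquad h(r) = \frac{v(r)}{r^2} + \frac{|b(r)|}{r}.
\]
So $b(r)$ and $v(r)$ are the first two moments of $[X]_{-r}^r$. For
$T_r = \min\{n : |S_n|>r\}$, Pruitt \cite{Pruitt} proved that
$\E T_r \asymp 1/h(r)$. (His drift term uses $X \ind(|X| \leq r)$, which changes
$h$ by a factor of at most $2$.) As $T_{r/2} \leq \tau_r \leq T_r$ and
$h(r) \leq 8h(2r)$,
\begin{equation} \label{eq:pruitt}
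U(r) \asymp 1/h(r), \qquad U(2r) \leq C U(r).
\end{equation}

Let $\tau_r^+$ and $\tau_r^-$ be the first times at which
$S_n - \min_{k \leq n} S_k$ and $\max_{k \leq n} S_k - S_n$, respectively, exceed
$r$. Then $\tau_r = \tau_r^+ \wedge \tau_r^-$ and $p(r) = \p(\tau_r^+<\tau_r^-)$.
Let $\eta_r(x)$ be the first $n \geq 0$ with $x+S_n \notin (0,r]$, and let
$\pi_r(x)$ be the probability that this exit is upwards. The function $\pi_r$ is
nondecreasing, and equals $0$ on $(-\infty,0]$ and $1$ on $(r,\infty)$.

\begin{step} \label{step:basic}
For every $r>0$
\begin{equation} \label{eq:growth}
U(3r) \geq \big(2 - U(r)G(r)\big) U(r),
\end{equation}
\begin{equation} \label{eq:integrated}
\int_0^r U(s) \dd s = \int_0^r \E \eta_r(x) \dd x, \qquad
\int_0^r p(s) \dd s = \int_0^r \pi_r(x) \dd x.
\end{equation}
Also, $\E \tau_r^+ = U(r)/p(r)$ if $\p(X>0)>0$, and
$\E \tau_r^- = U(r)/(1-p(r))$ if $\p(X<0)>0$.
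\end{step}

\begin{proof}
The event $|L_r| \leq r$ has probability $1-U(r)G(r)$. On it
$R_{\tau_r} \leq 2r$, so $\tau_{3r} - \tau_r$ is at least an independent copy of
$\tau_r$. This gives \eqref{eq:growth}.

For $n \geq 1$, the sets $\{x \in (0,r] : \eta_r(x) = n\}$ and
$\{s \in (0,r] : \tau_s = n\}$ both have length
$(r-R_{n-1})^+ - (r-R_n)^+$. An exit at time $n$ is upwards exactly when $X_n>0$.
This gives \eqref{eq:integrated}.

If $L_r<0$, the walk is at its minimum at time $\tau_r$. Hence
$\E \tau_r^+ = U(r) + (1-p(r)) \E \tau_r^+$, and $\E \tau_r^+$ is finite when
$\p(X>0)>0$. The formula for $\tau_r^-$ is symmetric.
\end{proof}

For a nonzero L\'evy process $Y$, define $U_Y$ and $p_Y$ in the same way as $U$
and $p$.

\begin{step} \label{step:limit}
Let $s_k, n_k \to \infty$ and $S_{n_k}/s_k \Rightarrow Y_1$, where $Y$ is a nonzero
L\'evy process. Then
\begin{equation} \label{eq:conv}
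U(us_k)/n_k \to U_Y(u), \qquad p(us_k) \to p_Y(u)
\end{equation}
for all but countably many $u>0$, and for all $u>0$ if $Y$ is strictly increasing
or strictly stable.

If $Y$ is strictly $\alpha$-stable, the limits \eqref{eq:limits} exist along
$s_k$, with $\rho = \p(Y_1>0)$ and $c_\pm$ as in \eqref{eq:constants}. If also
$0<\rho<1$, then $\pi_{s_k}(us_k) \to \pi_Y(u)$ for $0<u<1$, where $\pi_Y$ is the
beta distribution function with parameters $(\alpha\hat\rho, \alpha\rho)$.
\end{step}

\begin{proof}
By Skorokhod's theorem \cite[Theorem 16.14]{Kallenberg}, the processes
$S_{\lfloor n_k t \rfloor}/s_k$ converge to $Y$ in the $J_1$ topology. The
functionals $\tau_u^\pm \in [0,\infty]$ are continuous at any path for which $u$
is a continuity point of the monotone maps $u \mapsto \tau_u^\pm$. For $Y$ this
holds almost surely, except for countably many $u$. There is no exceptional $u$
if $Y$ is strictly increasing or, by scaling, if $Y$ is strictly stable.

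The smaller of $\tau_u^+(Y)$ and $\tau_u^-(Y)$ is finite. They are distinct, since
otherwise the range before their common value would be at least $2u$. The bound
$\p(\tau_r>jn) \leq \p(\tau_r>n)^j$ gives uniform integrability, and
\eqref{eq:conv} follows. For strictly stable $Y$ the same argument shows that
$\E \eta_{s_k}(us_k)/n_k$ and $\pi_{s_k}(us_k)$ converge to the mean exit time and
the upward exit probability of $u+Y$ from $(0,1)$.

The assertions are clear for Brownian motion and for a linear drift. Any other
strictly stable process has, after a linear time change, L\'evy tails
\[
\Gamma(\alpha) \frac{\sin(\pi\alpha\rho)}{\pi} x^{-\alpha} \ \text{ (right)},
\qquad
\Gamma(\alpha) \frac{\sin(\pi\alpha\hat\rho)}{\pi} x^{-\alpha} \ \text{ (left)},
\]
and mean exit time $u^{\alpha\hat\rho}(1-u)^{\alpha\rho}/\Gamma(1+\alpha)$ from
$(0,1)$ when started at $u$; see \cite{PS}. For $0<\rho<1$ its upward exit
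probability is $\pi_Y(u)$; see \cite{Rogozin}. By scaling,
$U_Y(u) = u^\alpha U_Y(1)$ and $p_Y$ is constant. Bounded convergence in
\eqref{eq:integrated} now gives
\[
U_Y(1) = \frac{\Gamma(1+\alpha\rho)\Gamma(1+\alpha\hat\rho)}{\Gamma(1+\alpha)^2},
\qquad p_Y = \rho,
\]
the second equality being trivial for $\rho \in \{0,1\}$. Finally,
$n_k G_\pm(s_k)$ converge to the L\'evy tails at $1$. Multiplying by $U_Y(1)$ and
using the reflection formula, we get \eqref{eq:constants}.
\end{proof}

We can now prove the direct half of the Theorem. Under (A) we have
$a_{n+1} \sim a_n$, so Step \ref{step:limit} applies to every sequence
$s_k \to \infty$. Under (B), Wald's identity, $UG \leq 1$ and Karamata's theorem
give
\[
\p(|L_r| \leq r)
\leq \p\Big( \sum_{k \leq \tau_r} |X_k| \ind(|X_k| \leq r) > r \Big)
\leq \frac{m(r) - rG(r)}{rG(r)} \to 0.
\]
Hence $UG \to 1$ and $p - UG_+ \to 0$, as required.

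For the converse, assume \eqref{eq:limits} and put $c = c_+ + c_- \leq 1$ and
$n_r = \lfloor U(r) \rfloor$. To prove (A) it suffices to show that
\begin{equation} \label{eq:goal}
S_{n_r}/r \Rightarrow Y_1 \quad \text{as } r \to \infty, \text{ with $Y$ strictly stable.}
\end{equation}
Indeed, $U$ then varies regularly with index $\alpha$ by \eqref{eq:conv}, and we
can choose $a_n$ with $U(a_n) \sim n$.

\begin{step}
If $c=1$ then (B) holds, and if $c=0$ then (A) holds.
\end{step}

\begin{proof}
Let $c=1$ and $B = (2r/3,r]$. Run the walk until $\tau_{r/3}$, then restart it and
do the same again. If both final steps lie in $B$, the range has exceeded $r$
without any step longer than $r$. By \eqref{eq:L},
\[
\big( U(r/3) \p(X \in B) \big)^2 \leq 1 - U(r)G(r) \to 0.
\]
The same holds for $-B$. With \eqref{eq:pruitt} this gives $G(2r/3) \sim G(r)$, so
$G$ is slowly varying. Also $G_+/G \to c_+$.

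Let $c=0$. By \eqref{eq:pruitt}, $n_r h(r) \asymp 1$ and $n_r G(\eps r) \to 0$ for
every $\eps>0$. So every sequence of levels tending to infinity has a
subsequence along which $S_{n_r}/r \Rightarrow Y_1$, where $Y$ is a nonzero
Brownian motion with drift, possibly of variance zero. By \eqref{eq:conv},
$p_Y(u) = \rho$ for almost every $u$. If variance and drift were both nonzero,
Brownian scaling would give $p_Y(0+) = 1/2$ and $p_Y(\infty) \in \{0,1\}$, a
contradiction. Thus $Y$ is strictly stable. It is determined by $\rho$ and
$U_Y(1)=1$, so \eqref{eq:goal} holds.
\end{proof}

From now on $0<c<1$. Replacing $X$ by $-X$ if needed, we assume that $c_+>0$, and
then $\rho \geq c_+>0$. Put $q_\pm = c_\pm/c = \lim G_\pm/G$.

\begin{step} \label{step:apriori}
(a) For large $r$ we have $h(r) \asymp G(r) \asymp G(2r)$, and
\[
\lim_{\eps \downarrow 0} \limsup_{r \to \infty}
\left( \frac{G(r)}{G(\eps r)} + \frac{v(\eps r)}{v(r)} \right) = 0.
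\]

(b) There are $\delta>0$ and $K>1$ such that
$\p(s<S_{T_s} \leq Ks) \geq \delta$ for large $s$. If $\rho<1$, the same holds for
$-S_{T_s}$.

(c) Suppose that $s_k \to \infty$ and $G(us_k)/G(s_k) \to u^{-\alpha}$ for all
$u>0$. Then \eqref{eq:goal} holds along $s_k$, with $Y$ of index $\alpha$ and
$\p(Y_1>0)=\rho$. Neither $\alpha$ nor the law of $Y$ depends on the sequence. In
particular, (A) holds if $G$ is regularly varying.
\end{step}

\begin{proof}
(a) The first claim is \eqref{eq:pruitt}. By \eqref{eq:growth},
$\limsup G(3r)/G(r) \leq 1/(2-c) < 1$. Also
$rv'(r)/v(r) = 2r^2G(r)/v(r) \geq 1/C$ for almost all large $r$. These two bounds
give the second claim.

(b) Cut the walk into \emph{$s$-blocks}, each of which ends when the walk is more
than $s$ away from the point where the block began. As long as the blocks end
downwards, each one begins at the running minimum. So $\tau_{2s}^+$ cannot precede
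the end of the first upward block. By Wald's identity and Step \ref{step:basic},
\[
\p(S_{T_s}>s) \geq \frac{\E T_s}{\E \tau_{2s}^+} \geq \frac{p(2s)U(s)}{U(2s)}
\geq \frac1C.
\]
On the other hand, $\p(|S_{T_s}|>Ks) \leq U(2s) G((K-1)s)$, which is small for
large $K$ by (a). The downward case is the same.

(c) By (a), $\alpha>0$, and along a subsequence $U(s_k)v(s_k)/s_k^2$ and
$U(s_k)b(s_k)/s_k$ converge. Along it $S_{n_r}/r \Rightarrow Y_1$, where $Y$ has
L\'evy tails $c_\pm u^{-\alpha}$ and some Gaussian variance $\sigma^2$. The limits
of $U(s_k)v(us_k)/s_k^2$ and $U(s_k)b(us_k)/s_k$ have the form
\[
\sigma^2 + 2c\int_0^u y^{1-\alpha} \dd y \qquad \text{and} \qquad
\beta + (c_+-c_-)\int_1^u y^{-\alpha} \dd y.
\]
As $h \leq CG$, they are bounded in modulus by $Cu^{2-\alpha}$ and $Cu^{1-\alpha}$
for all $u>0$. Hence $\alpha<2$, $\sigma=0$, and the second limit is a constant
multiple of $u^{1-\alpha}$. This means that $Y$ is strictly $\alpha$-stable.

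By Step \ref{step:limit}, $\p(Y_1>0) = \rho$ and \eqref{eq:constants} holds. As
$c_+>0$, we have $\alpha\rho<1$. On $(0,1/\rho)$ the formula for $c_+$ is strictly
decreasing in $\alpha$, because its logarithmic derivative is
\[
\hat\rho \, \psi(1+\alpha\hat\rho) + \rho \, \psi(1-\alpha\rho) - \psi(1+\alpha) < 0,
\]
where $\psi = \Gamma'/\Gamma$ is increasing. So $c_+$ and $\rho$ determine $\alpha$.
The L\'evy measure and $\rho$ then determine the law of $Y$.
\end{proof}

It remains to show that $G$ varies regularly. The next step is the core of the
proof, and it does not use \eqref{eq:limits}.

Suppose that $X$ takes both signs. Extend $(X_k)$ to $k \in \mathbb Z$, fix $r>0$,
and consider the recursion
\[
W_k = [W_{k-1}+X_k]_0^r.
\]
A run of steps of one sign and of total length above $r$ erases the initial value.
Hence there is a unique stationary solution, and $W_k$ is a function of
$(X_j)_{j \leq k}$. Let $W$, $W'$ be copies of $W_0$, with $W, W', X$ independent.
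Put
\[
Z_r = r - W - W' \in [-r,r], \qquad H_r(x) = \p(Z_r<x).
\]
For $z \geq 0$ let $g(z) = \p(X>z)$ and $M(z) = m_+(z)$. For $z<0$ let
$g(z) = \p(X \leq z)$ and $M(z) = m_-(|z|)$.

\begin{step} \label{step:identities}
Let $X$ take both signs. There is a function $\nu$, equal to $p(1-p)/U$ outside a
countable set $N$, such that for all $r>0$
\begin{equation} \label{eq:id1}
r\nu(r) = \E\big[ |Z_r| g(Z_r) \big],
\end{equation}
\begin{equation} \label{eq:id2}
\int_0^r \nu(s) \dd s = \E M(Z_r),
\end{equation}
\begin{equation} \label{eq:var}
\E \big( H_r(X) - H_r(0) \big)^2 \leq C\nu(r).
\end{equation}
Moreover, the functions $Q_\pm(r) = \int_0^r (G_\pm(s) - \nu(s)) \dd s$ satisfy
\begin{equation} \label{eq:Q}
Q_+(r) = \int_0^r \pi_r(y) G_+(y) \dd y, \qquad 0 \leq Q_\pm(r) \leq rh(r).
\end{equation}
\end{step}

\begin{proof}
Call $k$ an \emph{overflow} if $W_{k-1}+X_k>r$, and an \emph{underflow} if
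$W_{k-1}+X_k \leq 0$. Let $I_k=1$ if the first flow at or after time $k$ is an
overflow, and $I_k=0$ otherwise. Define
\[
\nu(r) = \p(I_0=1, I_1=0).
\]
Let $N$ be the set of all atoms of the variables $|S_n|$. The time from an
underflow to the next overflow is a copy of $\tau_r^+$. For $r \notin N$, the time
from an overflow to the next underflow is a copy of $\tau_r^-$. The sequence $I$
drops from $1$ to $0$ once in each such cycle. By the ergodic theorem and
Step \ref{step:basic},
\[
\nu(r) = \frac{1}{\E \tau_r^+ + \E \tau_r^-} = \frac{p(r)(1-p(r))}{U(r)},
\qquad r \notin N.
\]

For $0<y \leq r$, we have $W_0>r-y$ if and only if $W_{-1}>r-(y+X_0)$. Iterate this
until $y+X_0+X_{-1}+\ldots$ leaves $(0,r]$. The last inequality is true after an
upward exit and false after a downward one. Hence
\begin{equation} \label{eq:dual}
\p(W>r-y) = \pi_r(y), \qquad H_r(x) = \E \pi_r(W+x), \qquad x,y \in \mathbb R.
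\end{equation}
Since $\E[I_0 \mid W_{-1},X_0] = \pi_r(W_{-1}+X_0)$, it follows that
$\E[I_0 \mid X_0] = H_r(X_0)$.

Replacing $X$ by $[X]_{-2r}^{2r}$ changes no term in
\eqref{eq:id1}--\eqref{eq:Q}, and the constant in \eqref{eq:var} will depend only
on $\p(X>0)$ and $\p(X<0)$. So we may assume that $X$ is bounded.

Let $\xi_k = \xi(X_k)$ for a bounded measurable function $\xi$, and let $s>0$. Let
$V_k = [V_{k-1}+\xi_k]_0^s$ be the stationary solution (take $V=0$ if $\xi_0=0$
a.s.), and put $O_k = (V_{k-1}+\xi_k-s)^+$. Taking expectations in
$(V_{-1}+\xi_0)^2 \geq V_0^2 + 2sO_0$, as in Kingman's bound for queues, we get
\begin{equation} \label{eq:kingman}
\E O_0 \leq |\E \xi_0| + \frac{\E \xi_0^2}{2s}.
\end{equation}
Since $\xi_0 \leq V_0 - V_{-1} + O_0$, stationarity gives
\begin{equation} \label{eq:key}
\E[\xi_0 I_0] \leq \E[V_0(I_0-I_1)] + \E O_0 \leq s\nu(r) + \E O_0.
\end{equation}
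If $\xi_k=X_k$ and $s=r$, both inequalities are equalities. For the first, note
that $I_0=1$ excludes an underflow at time $0$, while $O_0>0$ forces $I_0=1$. For
the second, note that $W_0=r$ when $I_0>I_1$, and $W_0=0$ when $I_0<I_1$.

Take first $\xi = H_r - \E H_r(X)$ and $s=1$. Then
$\E[\xi_0 I_0] = \E \xi_0^2$, so \eqref{eq:kingman} and \eqref{eq:key} give
$\E \xi_0^2 \leq 2\nu(r)$. Equivalently,
$\E(H_r(X_1)-H_r(X_2))^2 \leq 4\nu(r)$. When $X_1X_2<0$, monotonicity gives
$|H_r(X_1)-H_r(X_2)| \geq |H_r(X_1)-H_r(0)|$. This proves \eqref{eq:var}.

Next take $\xi_k=X_k$ and write $\Phi(s) = \E O_0$. We have shown that
\begin{equation} \label{eq:subgradient}
\Phi(r) + r\nu(r) = \E[XH_r(X)] \leq \Phi(s) + s\nu(r) \qquad \text{for all } r,s>0.
\end{equation}
Thus $\Phi$ is convex and $-\nu(r)$ is a subgradient at $r$. As
$\Phi(0+) = \E X^+$,
\begin{equation} \label{eq:Phi}
\Phi(r) = \E X^+ - \int_0^r \nu(s) \dd s.
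\end{equation}
For real $x$ and $0 \leq w \leq r$,
\[
(x-r)^+ = (x+w-r)^+ - ([x]_0^r+w-r)^+.
\]
Substitute $x=W+X$ and $w=W'$. Since $[W+X]_0^r$ has the law of $W$,
\[
\Phi(r) = \E\big[ (X-Z_r)^+ - (-Z_r)^+ \big] = \E X^+ - \E M(Z_r).
\]
With \eqref{eq:Phi} this is \eqref{eq:id2}. With the equality in
\eqref{eq:subgradient} it gives
\[
r\nu(r) = \E\big[ X\ind(X>Z_r) \big] - \Phi(r)
= \E\big[ Z_r \ind(X>Z_r) + (-Z_r)^+ \big],
\]
which is \eqref{eq:id1}.

Finally, by \eqref{eq:Phi},
\[
Q_+(r) = \Phi(r) - \E(X-r)^+ = \E\big( W + [X]_{-r}^r - r \big)^+.
\]
By \eqref{eq:dual} this is the integral in \eqref{eq:Q}. The steps $[X_k]_{-r}^r$
generate the same chain $(W_k)$, so \eqref{eq:kingman} bounds it by $rh(r)$. The
bounds for $Q_-$ follow by considering $-X$.
\end{proof}

We return to \eqref{eq:limits}. We shall find a positive, locally absolutely
continuous function $\Lambda$ and a number $\iota \in \{-1,0,1\}$ such that
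$f(r) = rG(r)/\Lambda(r)$ has the following two properties.
\begin{itemize}
\item[(P1)] For large $r$ we have $f(r) \asymp 1$ and, outside a null set,
\[
r\Lambda'(r)/\Lambda(r) = \iota f(r) + o(1).
\]
\item[(P2)] If $A$ is the upper or the lower limit of $f$ at infinity, there are
$r_k \to \infty$ and $u_0>0$ such that
\[
\inf_{ur_k \leq y \leq wr_k} |f(y)-A| \to 0 \qquad \text{whenever } 0<u<w<u_0.
\]
\end{itemize}
Put $\kappa = \rho\hat\rho/c$. If $X$ takes both signs, then
$\nu(r)/G(r) \to \kappa$ outside $N$.

\begin{step} \label{step:twosided}
If $\rho<1$, then (P1) and (P2) hold with the following choices.
\begin{itemize}
\item[(I)] If $\max q_\pm > \kappa$, take $\Lambda=m$ and $\iota=1$.
\item[(II)] If (I) fails and $\min q_\pm<\kappa$, take
$\Lambda(r) = \int_r^\infty G(y) \dd y$ and $\iota=-1$.
\item[(III)] If $q_+=q_-=\kappa$, take $\Lambda=Q_+$ and $\iota=0$.
\end{itemize}
\end{step}

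\begin{proof}
As $0<\rho<1$, the step takes both signs and $\kappa>0$. We have
$Q_\pm' = (q_\pm-\kappa+o(1))G$ almost everywhere. By \eqref{eq:Q} and
Step \ref{step:apriori}(a), $0 \leq Q_\pm(r) \leq CrG(r)$ for large $r$.

\emph{Proof of (P1).} In case (I), one of $Q_\pm$ has derivative at least $G/C$
beyond some $r_0$. So $m(r)-m(r_0) \leq CrG(r)$, and since $G>0$ we get
$rG(r) \leq m(r) \leq CrG(r)$ for $r \geq 2r_0$. Integrating $m'/m$, we also see
that for fixed $\eps \in (0,1)$ and large $r$
\begin{equation} \label{eq:mgrowth}
m(r) \geq r^{1/C}, \qquad m(\eps r) \leq \eps^{1/C} m(r).
\end{equation}

In case (II), one of $Q_\pm$ eventually has derivative at most $-G/C$. Therefore
$rG(2r) \leq \Lambda(r) \leq CrG(r)$. In particular $G$ is integrable, so
$rG(r) \to 0$ and $Q_\pm(r) \to 0$. Thus
$\int_0^\infty \nu = m_+(\infty) = m_-(\infty)$, and \eqref{eq:id2} becomes
\begin{equation} \label{eq:id3}
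\int_r^\infty \nu(s) \dd s = \E \overline M(Z_r), \qquad
\overline M(z) = \int_{|z|}^\infty G_\pm(y) \dd y,
\end{equation}
with the sign $+$ for $z \geq 0$ and $-$ for $z<0$.

In case (III), \eqref{eq:Q} and \eqref{eq:integrated} give
$Q_+(r) \geq G_+(r)\int_0^r p \geq rG(r)/C$, while $Q_+' = o(G)$. This proves (P1)
in all three cases.

\emph{An averaging property.} For $z>0$ put $\omega(z)=q_+/\kappa$ and
$\tilde f(z)=f(z)$. For $z<0$ put $\omega(z)=q_-/\kappa$ and
$\tilde f(z)=f(|z|-)$. Define
\[
\mu_{r,\eps}(\dd z) = \ind(|z|>\eps r) \, \omega(z)
\frac{\Lambda(|z|)}{\Lambda(r)} \, \p(Z_r \in \dd z).
\]
By (P1), $\Lambda(|z|) \asymp \Lambda(r)$ here, with constants depending on $\eps$.
We claim that
\begin{equation} \label{eq:average}
\int \dd \mu_{r,\eps} \approx 1, \qquad \int \tilde f \, \dd \mu_{r,\eps} \approx f(r),
\end{equation}
where $\approx$ means that the absolute difference has upper limit, as
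$r \to \infty$ outside $N$, that tends to $0$ with $\eps$.

Let $x=\eps r$ and $D = \{0 \leq Z_r<X\} \cup \{X \leq Z_r<0\}$. Then
$\p(D \mid Z_r) = g(Z_r)$ and $\p(D \mid X) = |H_r(X)-H_r(0)|$. By \eqref{eq:var},
the Cauchy--Schwarz inequality and Step \ref{step:apriori}(a),
\begin{equation} \label{eq:small}
\frac{\E[\,|X| \wedge x ; D]}{\Lambda(r)}
\leq \frac{C\sqrt{v(x)G(r)}}{\Lambda(r)}
\leq C \sqrt{\frac{v(\eps r)}{v(r)}} \approx 0.
\end{equation}
Since $|Z_r| \leq |X|$ on $D$, the event $|Z_r| \leq x$ contributes at most
$\E[\,|X| \wedge x; D]$ to \eqref{eq:id1}. For $|z|>x$ we have, uniformly,
$|z|g(z) = (\kappa\omega(z)+o(1))\Lambda(|z|)\tilde f(z)$. Dividing \eqref{eq:id1}
by $\kappa\Lambda(r)$ gives the second relation in \eqref{eq:average}.

In case (I), the first relation follows in the same way from \eqref{eq:id2} and
\eqref{eq:mgrowth}, because $|Z_r| \leq x$ contributes at most $m(\eps r)$.

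For the other cases put $P_+ = \p(0 \leq Z_r \leq x)$ and
$P_- = \p(-x \leq Z_r<0)$. From \eqref{eq:var},
\begin{equation} \label{eq:holder}
P_\pm^2 \, G_\pm(x) \leq CG(r).
\end{equation}
In case (III), $\omega=1$ and $\Lambda$ is slowly varying. Also $P_\pm \approx 0$ by
\eqref{eq:holder} and Step \ref{step:apriori}(a), which proves the claim.

In case (II) we use \eqref{eq:id3}. Since
$\overline M(Z_r) = \E[(|X|-|Z_r|)\ind_D \mid Z_r]$,
\[
\E[\, \overline M(Z_r); |Z_r| \leq x] \leq \E[\,|X| \wedge x; D]
+ \sum_\pm P_\pm \int_x^\infty G_\pm(y) \dd y.
\]
A term of the sum with $q_\pm=0$ is $o(\Lambda(r))$ for fixed $\eps$. By (P1) and
\eqref{eq:holder}, a term with $q_\pm>0$ is at most
$Cx\sqrt{G(x)G(r)} \leq C\sqrt{v(x)G(r)}$. So \eqref{eq:small} shows that
$|Z_r| \leq x$ is again negligible. For $|z|>x$ we have
$\overline M(z) = (\kappa\omega(z)+o(1))\Lambda(|z|)$, and \eqref{eq:average}
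follows.

\emph{A lower bound for the law of $Z_r$.} Let $u_0=\hat\rho/2$. We show that
\begin{equation} \label{eq:minor}
\liminf_{r \to \infty} \p(ur \leq Z_r<wr)>0, \qquad 0<u<w<u_0.
\end{equation}
By \eqref{eq:dual} and \eqref{eq:integrated}, $\E W \sim \rho r$. Hence
$\p(W \leq (1-u_0)r)$ stays bounded away from $0$. By \eqref{eq:dual}, it suffices
to bound $\pi_r(y+wr)-\pi_r(y+ur)$ from below for $0 \leq y \leq (1-u_0)r$.

Take $s=(w-u)r/(K+1)$. Require the $s$-blocks to have increments in $[-Ks,-s)$
until one ends with $y+ur+S_n \leq 0$. After that, require increments in $(s,Ks]$
until one ends with $y+wr+S_n>r$. This takes at most $2r/s+2$ blocks, so by
Step \ref{step:apriori}(b) it has probability at least $\delta^{2r/s+2}$. On this
event $y+ur+S_n$ leaves $(0,r]$ downwards and $y+wr+S_n$ leaves it upwards. This
proves \eqref{eq:minor}.

\emph{Proof of (P2).} As $f$ is right-continuous, we can choose $r_k \to \infty$
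outside $N$ with $f(r_k) \to A$. Along this sequence
$\int (\tilde f-A) \dd \mu_{r_k,\eps} \approx 0$ by \eqref{eq:average}. Since $A$ is
an extreme limit point, the integrand has a constant sign up to a uniform $o(1)$.
Therefore $\int |\tilde f-A| \dd \mu_{r_k,\eps} \approx 0$. For $\eps<u$, the mass
$\mu_{r_k,\eps}([ur_k,wr_k])$ does not depend on $\eps$. It is bounded away from $0$
by \eqref{eq:minor} and $q_+>0$. This gives (P2).
\end{proof}

The case $\rho=1$ reduces to nonnegative steps. We could then quote \cite{Kevei},
but a similar pair of identities gives a short direct argument.

\begin{step} \label{step:onesided}
Let $\rho=1$. Then $G \sim G_+$, and $X^+$ satisfies \eqref{eq:limits} with the same
limits as $X$. If $X \geq 0$, then (P1) and (P2) hold with $\Lambda=m$ and
$\iota=1$.
\end{step}

\begin{proof}
We have $c_- \leq \hat\rho=0$, so $G \sim G_+$. Moreover $m(r) \leq CrG(r)$ for large
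$r$. If $X \geq 0$, this follows from $m=b$ and $h \leq CG$. Otherwise the proof of
(P1) in case (I) applies, with $\kappa=0$. So (P1) and \eqref{eq:mgrowth} hold.

By Step \ref{step:apriori}(a), every sequence of levels tending to infinity has a
subsequence along which $S_{n_r}/r \Rightarrow Y_1$, and the L\'evy measure of $Y$
is infinite. Since $m_-=o(m)$,
\[
\E\Big[ 1 \wedge \frac1r \sum_{k \leq n_r} (-X_k)^+ \Big]
\leq \frac{n_r m_-(r)}{r} \to 0.
\]
Thus the walk with steps $X_k^+$ has the same limit, and $Y$ is strictly
increasing. Applying \eqref{eq:conv} with $u=1$ to both walks, we see that the
renewal function of $X^+$ is asymptotic to $U$. This proves the first assertion.

Now let $X \geq 0$ have law $F$. Let $U(\dd s)$ be the renewal measure and
$U_2=U*U=\sum_{n \geq 1} nF^{*(n-1)}$. Then
\[
\int_{[0,s]} G(s-t) U_2(\dd t) = U(s), \qquad
\big( (yF(\dd y)) * U_2 \big)(\dd s) = sU(\dd s).
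\]
The function
\[
k_r(y) = \int_{[0,r-y]} \frac{U_2(\dd t)}{U(y+t)^2}, \qquad y \geq 0,
\]
is nonincreasing and vanishes for $y>r$. By Fubini's theorem,
\begin{align*}
\int_0^\infty k_r(y)G(y) \dd y &= \int_0^r \frac{\dd s}{U(s)} \sim \frac{m(r)}{c}, \\
\int k_r(y) \, yF(\dd y) &= \int_{[0,r]} \frac{s \, U(\dd s)}{U(s)^2}
= \int_0^r \frac{\dd s}{U(s)} - \frac{r}{U(r)} + o(m(r)).
\end{align*}
The last equality is integration by parts. It uses $U(s-) \sim U(s)$, which holds
because the atoms of $U$ are at most $U(0)$.

For $0<t<k_r(0)$, the set $\{k_r>t\}$ is an interval $[0,z_t]$ or $[0,z_t)$. Put
$f_t=f(z_t)$ or $f_t=f(z_t-)$ accordingly, and $f_t=0$ if $z_t=0$. Since
$G(y)\dd y - yF(\dd y) = \dd(yG(y))$, the two formulas give
\[
\frac{c}{m(r)} \int_0^{k_r(0)} m(z_t) \dd t \to 1, \qquad
\frac{c}{m(r)} \int_0^{k_r(0)} m(z_t) f_t \, \dd t = f(r)+o(1).
\]
Splitting $[0,r]$ dyadically and using $U_2 \leq U^2$ and \eqref{eq:pruitt}, we find
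that $k_r(0) = O(\log r) = o(m(r))$. As $0 \leq f_t \leq 1$, bounded values of $z_t$
are negligible in both integrals. Along any sequence with $r \to \infty$ and
$f(r) \to A$ we conclude, as before, that
\[
\frac{1}{m(r)} \int_0^{k_r(0)} m(z_t) |f_t-A| \dd t \to 0.
\]

Let $0<u<w<1$, $x=(w-u)r/3$ and $a=(1-w)r$. The set of $t$ with
$z_t \in [ur,wr]$ has length at least
\[
k_r(ur)-k_r(wr) \geq \frac{U_2((a,a+3x])}{U(r)^2}
\geq \frac{U(x)^2}{U(r)^2} \, \p\big( S_n \in (a,a+x] \text{ for some } n \big).
\]
This is bounded away from $0$, by \eqref{eq:pruitt} and by
Step \ref{step:apriori}(b) with $s=x/K$. As $u$ and $w$ are arbitrary, (P2) follows.
\end{proof}

In proving that $G$ varies regularly, we may therefore assume that $\rho<1$ or
$X \geq 0$. In both cases (P1) and (P2) are available.

\begin{step}
The function $f$ converges, and $G$ is regularly varying.
\end{step}

\begin{proof}
Let $A$, $r_k$ and $u_0$ be as in (P2). By (P1) and the monotonicity of $G$,
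$f(y') \leq (y'/y)^C f(y)$ for large $y \leq y'$. Applying (P2) to short intervals
on either side of $u$, we get $f(ur_k) \to A$ for every $u \in (0,u_0)$. Integrating
$\Lambda'/\Lambda$ and using bounded convergence,
\[
\frac{G(wr_k)}{G(ur_k)} \to \Big( \frac wu \Big)^{\iota A-1}, \qquad u,w \in (0,u_0).
\]
If $\eps_k \downarrow 0$ slowly enough, then $s_k=\eps_k r_k \to \infty$,
$f(s_k) \to A$, and $G(us_k)/G(s_k) \to u^{\iota A-1}$ for all $u>0$. By
Step \ref{step:apriori}(c), the number $1-\iota A$ is the same for the upper and the
lower limit of $f$. So $f$ converges if $\iota \neq 0$.

Let $\iota=0$, which is case (III). Here $q_+=1/2$ and $\alpha=1$. By
Steps \ref{step:limit} and \ref{step:apriori}(c),
$\pi_{s_k}(us_k) \to \pi_Y(u)$, where $\pi_Y$ depends only on $\rho$. By
\eqref{eq:Q},
\begin{equation} \label{eq:cauchy}
\frac{1}{f(s_k)} = \int_0^1 \pi_{s_k}(us_k) \frac{G_+(us_k)}{G(s_k)} \dd u.
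\end{equation}
Bounded convergence applies on $[\eps^2,1]$ for every $\eps \in (0,1/2)$. For the
remaining part, write $r=s_k$ and $s=\eps^2 r$, and let $0<y \leq s$. To leave
$(0,r]$ upwards from $y$, the walk must first leave $(0,s]$ upwards. It then either
lands in $(s,\eps r]$ or has made a step larger than $\eps r-s$. Hence
\[
\pi_r(y) \leq \pi_s(y)\pi_r(\eps r) + G_+(\eps r-s) \, \E \eta_s(y).
\]
Also $\pi_s(y) \geq G_+(s) \, \E \eta_s(y)$. Therefore
\[
\int_0^s \pi_r(y)G_+(y) \dd y
\leq Q_+(s) \left( \pi_r(\eps r) + \frac{G_+(\eps r-s)}{G_+(s)} \right).
\]
As $Q_+=\Lambda$ is slowly varying, the part of \eqref{eq:cauchy} over $(0,\eps^2)$
has upper limit at most $A^{-1}(\pi_Y(\eps)+\eps/(1-\eps))$. Letting
$\eps \downarrow 0$, we obtain
\[
\frac1A = \frac12 \int_0^1 \frac{\pi_Y(u)}{u} \dd u.
\]
Again the upper and lower limits of $f$ coincide.

In every case $f(r) \to A \in (0,\infty)$, so
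$r\Lambda'(r)/\Lambda(r) \to \iota A$ outside a null set. Thus $\Lambda$ varies
regularly, and so does $G(r) = f(r)\Lambda(r)/r$.
\end{proof}

Step \ref{step:apriori}(c), applied to the original walk, now gives (A). The proof
of the Theorem is complete.

\bigskip

\noindent \textbf{AI declaration.}
This paper, including its proofs, was written by an AI model (Claude). It has not
been refereed.

\end{document}
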